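# A short proof of the π/√3 law for the complex cubic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry proved that the spectral projections of $-d^2/dx^2+ix^3+i\alpha x$, $\alpha\ge0$, satisfy $\frac1n\log\|\Pi_n\|\to\pi/\sqrt3$. We give a short proof of this theorem and of its sharp form, with no analysis at turning points. One Wronskian identity gives both the eigenvalues and the exponentially small integral that governs $\|\Pi_n\|$. The only asymptotic tool is the Liouville–Green estimate on a straight half-line, which we prove.

## 1. Introduction

Fix $\alpha\ge0$ and put $q(x)=x^3+\alpha x$. On $L^2(\mathbb R)$ consider
$$A=-\frac{d^2}{dx^2}+iq(x),\qquad \mathcal D(A)=H^2(\mathbb R)\cap L^2(\mathbb R;x^6dx).$$
This operator has compact resolvent, and its eigenvalues are real and positive (Shin [7]; Dorey, Dunning and Tateo [2] for $\alpha=0$). As in [3], we take these facts as the setting of the problem. They are the only results about $A$ that the proof assumes. Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues and $\Pi_n$ their Riesz projections.

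**Theorem** (Henry [3, Theorems 1.1 and 3.4]). *For every $\alpha\ge0$,*
$$\lim_{n\to\infty}\frac1n\log\|\Pi_n\|=\frac{\pi}{\sqrt3}.\tag{1}$$
*More precisely, there is a constant $C_\alpha>0$ such that*
$$\|\Pi_n\|\sim C_\alpha\, n^{-1/4}\exp\Big(\frac{\pi n}{\sqrt3}+\alpha c\,n^{1/5}\Big),\qquad c=\Big(\frac52\Big)^{1/5}\Big(\frac{\Gamma(2/3)\Gamma(5/6)}{\sqrt\pi}\Big)^{6/5}.\tag{2}$$

### Previous work

Siegl and Krejčiřík [10] showed that the eigenfunctions of the imaginary cubic oscillator do not form a Riesz basis. Henry then proved the theorem above, and his is the only proof I know.

Mityagin and Siegl [4] use resolvent bounds to obtain $\limsup_n e^{-\gamma n}\|\Pi_n\|=\infty$, with small $\gamma>0$, for a range of imaginary oscillators. This gives neither the limit nor the rate. Ramond [6] counts the eigenvalues of odd oscillators exactly. He announces a sequel that treats norms of projections, which I have not seen.

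Henry starts from the formula $\|\Pi_n\|=\int|\psi|^2\big/\big|\int\psi^2\big|$, where $\psi$ is the eigenfunction [1]. The difficulty is the exponential cancellation in $\int\psi^2$. He moves this integral onto a curve through two complex turning points. That requires the global Stokes geometry, uniform Airy approximations, connection formulas, a quoted Bohr–Sommerfeld rule and stationary phase. He treats the numerator by a two-parameter Laplace method.

### What is new

The contribution is the proof, which needs none of those tools.

Let $m(\lambda)=u'(0)/u(0)$, where $u$ is the solution of the eigenvalue equation that decays at $+\infty$. The large eigenvalues are the real zeros of $\operatorname{Re}m$. At such a zero, with $\psi(0)=1$, we have $\int\psi^2=2\frac{d}{d\lambda}\operatorname{Re}m$.

Now let $v$ be the solution that decays at $-i\infty$. The number $v'(0)/v(0)$ is purely imaginary, so subtracting it from $m$ does not change $\operatorname{Re}m$. But the difference is a constant Wronskian divided by the *product* $u(0)v(0)$, and a product involves no cancellation. To leading exponential order, the difference follows the spiral $\exp(-e^{i\pi/3}K_0\lambda^{5/6})$ with $K_0>0$. Each half-turn produces one eigenvalue and shrinks the radius by the factor $e^{-\pi\cot(\pi/3)}=e^{-\pi/\sqrt3}$.

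The ingredients are classical. Lemma 1 is the Liouville–Green estimate, proved as in Olver [5, Ch. 6]. Lemma 2 is a weak form of results of Sibuya [9, Theorems 6.1 and 19.1], with a second term due to Shin [8]. The rotated solutions and their Wronskian are also Sibuya's. Identity (9) below is a form of his Stokes relation, the "T–Q relation", which is used in [2, 6, 7, 8, 11] to study the location, reality and simplicity of eigenvalues. We use its derivative to compute $\|\Pi_n\|$. All these ingredients are proved below.

## 2. Decaying solutions

Integrals $\int_z^\infty$ run along the horizontal half-line $z+[0,\infty)$.

**Lemma 1.** *Let $p(z)=\sigma z^3+az+\mu$ with $|\sigma|=1$ and $|\mu|\ge1$, and put $\rho(z)=|z|+|\mu|^{1/3}$. Suppose that on a half-line $z_0+[0,\infty)$ with $\operatorname{Re}z_0\ge0$,*
$$|p|\ge\delta\rho^3\qquad\text{and}\qquad\operatorname{Re}p^{1/2}\ge0,\tag{H}$$
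*where $\delta>0$ and powers of $p$ are defined by a continuous branch of $\log p$. Let $S'=p^{1/2}$. Then $y''=py$ has a solution on this half-line with*
$$y=p^{-1/4}e^{-S}\big(1+O(\rho^{-5/2})\big),\qquad y'=-p^{1/4}e^{-S}\big(1+O(\rho^{-5/2})\big).$$
*The implied constants depend only on $\delta$ and $|a|$.*

*Proof.* Put
$$r=p^{-1/4}(p^{-1/4})''=\tfrac5{16}p'^2p^{-5/2}-\tfrac14p''p^{-3/2}=O(\rho^{-7/2}).$$
Then $\varepsilon(z):=\int_z^\infty|r|=O(\rho(z)^{-5/2})$. The substitution $y=p^{-1/4}e^{-S}h$ turns $y''=py$ into
$$(p^{-1/2}e^{-2S}h')'=-re^{-2S}h.\tag{3}$$
Define $h=\sum_{j\ge0}h_j$, where
$$h_0=1,\qquad h_{j+1}(z)=\frac12\int_z^\infty\big(e^{2S(z)-2S(t)}-1\big)r(t)h_j(t)\,dt.\tag{4}$$
By (H), the exponential has modulus at most $1$. Induction gives $|h_j|\le\varepsilon^j/j!$, so $h=1+O(\varepsilon)$. Summing (4) and differentiating gives
$$h'(z)=p(z)^{1/2}\int_z^\infty e^{2S(z)-2S(t)}r(t)h(t)\,dt.$$
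Hence $h$ solves (3), and $h'=O(|p|^{1/2}\varepsilon)$. Since also $p'p^{-3/2}=O(\rho^{-5/2})$, both estimates follow. ∎

From now on, powers are principal unless stated otherwise. Put $\Phi_a(z)=\frac25z^{5/2}+az^{1/2}$ and
$$K(b)=\int_0^\infty\Big(\sqrt{t^3+bt+1}-\Phi_b'(t)\Big)dt .$$
For $|b|<1$ the radicand has positive real part, and the integrand is $O(t^{-3/2})$ at infinity. So $K$ is holomorphic there. Write
$$K(b)=K_0-K_1b+O(b^2).$$
Both coefficients are real, and $K_0=\int_0^\infty(\sqrt{t^3+1}-t^{3/2})\,dt>0$.

**Lemma 2.** *Fix $a\in\mathbb C$, and let $\Sigma=\{|\mu|>M,\ |\arg\mu|<9\pi/10\}$ with $M$ large. The equation $f''=(z^3+az+\mu)f$ has a solution $f_a(z,\mu)$, holomorphic on $\mathbb C\times\Sigma$, with the following properties.*

*(i) As $z\to\infty$ in $|\arg z|\le\pi/5$, locally uniformly in $\mu$,*
$$f_a\sim z^{-3/4}e^{-\Phi_a(z)},\qquad f_a'\sim-z^{3/4}e^{-\Phi_a(z)}.$$

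*(ii) $f_a(0,\mu)=\mu^{-1/4}e^{L_a(\mu)}$, where $L_a$ is holomorphic on $\Sigma$ and*
$$L_a(\mu)=K_0\mu^{5/6}-K_1a\mu^{1/6}+O(|\mu|^{-1/2}).$$

*(iii) If $a$ and $\mu$ are real, so are $f_a(0,\mu)$ and $f_a'(0,\mu)$.*

*Proof.* Let $p=z^3+az+\mu$. For $t\ge0$, the number $t^3+\mu$ has argument in $(-9\pi/10,9\pi/10)$ and modulus at least $\sin(\pi/20)(t^3+|\mu|)$. Also $|at|\le|a||\mu|^{-2/3}(t^3+|\mu|)$. So for large $M$, the values of $p$ on $[0,\infty)$ avoid $(-\infty,0]$, and (H) holds there with $\delta$ independent of $\mu$.

If $\mu$ stays bounded and $R$ is large, the same is true on
$$D=\{\operatorname{Re}z>R,\ |\arg z|<\pi/4\},$$
because $p/z^3$ is close to $1$ there. On $[0,\infty)\cup D$ choose the primitive
$$S(z)=\Phi_a(z)-\int_z^\infty\big(p^{1/2}-\Phi_a'\big).$$
The integrand is $O(|t|^{-3/2})$, so $S-\Phi_a\to0$ at infinity.

Apply Lemma 1 on $[0,\infty)$ and on every horizontal half-line in $D$. The integrals (4), written with $t=z+s$, converge locally uniformly, and so does their sum. The resulting solution is therefore holomorphic in $z\in D$ and in $\mu$. Like every solution of the equation, it extends to an entire function of $z$. This extension equals the solution constructed on $[0,\infty)$, since they agree on $(R,\infty)$. Call it $f_a$.

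Property (i) follows from Lemma 1. Property (iii) holds because the construction on $[0,\infty)$ is then real. At $z=0$, Lemma 1 gives
$$f_a(0,\mu)=\mu^{-1/4}e^{-S(0)}\big(1+O(|\mu|^{-5/6})\big).$$
For $\mu>0$, the substitution $t=\mu^{1/3}s$ gives $-S(0)=\mu^{5/6}K(a\mu^{-2/3})$. By analytic continuation this holds throughout $\Sigma$, and (ii) follows. ∎

## 3. Proof of the theorem

### Step 1. The Wronskian identity

Let $\tau=e^{i\pi/10}$, so that $\tau^5=i$. For large $|\lambda|$ with $|\arg\lambda|<\pi/10$, define
$$u(x)=f_{\alpha\tau^2}(\tau x,\tau^8\lambda),\qquad v(x)=f_{-\alpha}(ix,\lambda).$$
By direct substitution, both solve the eigenvalue equation
$$y''=(iq-\lambda)y.\tag{5}$$

We evaluate their constant Wronskian at $x=t\tau^{-3}$, as $t\to+\infty$. There $\tau x=te^{-i\pi/5}$ and $ix=te^{i\pi/5}$, so Lemma 2(i) applies to both. The two exponents are opposite:
$$\Phi_{-\alpha}(ix)=\tfrac25it^{5/2}-\alpha\tau t^{1/2}=-\Phi_{\alpha\tau^2}(\tau x).$$
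Thus $uv\sim t^{-3/2}$, $\;u'/u\sim-\tau^{-2}t^{3/2}$ and $v'/v\sim\tau^{-2}t^{3/2}$. Therefore
$$u'v-uv'=-2\tau^{-2}.\tag{6}$$

By Lemma 2(ii), $u(0)v(0)=\tau^{-2}\lambda^{-1/2}e^{G(\lambda)}$, where $G(\lambda)=L_{\alpha\tau^2}(\tau^8\lambda)+L_{-\alpha}(\lambda)$ is holomorphic. We have
$$(\tau^8\lambda)^{5/6}=e^{2\pi i/3}\lambda^{5/6},\qquad \tau^2(\tau^8\lambda)^{1/6}=e^{i\pi/3}\lambda^{1/6}.$$
Since $1+e^{2\pi i/3}=e^{i\pi/3}$ and $1-e^{i\pi/3}=e^{-i\pi/3}$, this gives
$$G(\lambda)=e^{i\pi/3}K_0\lambda^{5/6}+e^{-i\pi/3}\alpha K_1\lambda^{1/6}+O(|\lambda|^{-1/2}).\tag{7}$$
Put $m(\lambda)=u'(0)/u(0)$. Dividing (6) by $u(0)v(0)$ yields
$$m(\lambda)-\frac{v'(0)}{v(0)}=-2\sqrt\lambda\,e^{-G(\lambda)}.\tag{8}$$

From now on $\lambda$ is real and large, and $\theta(\lambda)=\operatorname{Im}G(\lambda)$. By Lemma 2(iii), $v'(0)/v(0)$ is purely imaginary. The real part of (8) is therefore the exact identity
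$$\boxed{\ \operatorname{Re}m(\lambda)=-2\sqrt\lambda\;e^{-\operatorname{Re}G(\lambda)}\cos\theta(\lambda).\ }\tag{9}$$
Cauchy's estimate on unit discs shows that the error term in (7) has derivative $O(\lambda^{-1/2})$. Hence
$$\theta'(\lambda)\sim\tfrac{5\sqrt3}{12}K_0\lambda^{-1/6}>0.\tag{10}$$

### Step 2. The eigenvalues

Let $\psi=\psi_\lambda=u/u(0)$. For $x>0$ we have $\operatorname{Re}(\tau x)^{5/2}=x^{5/2}/\sqrt2$. So by Lemma 2(i), $\psi$ and $\psi'$ decay faster than exponentially at $+\infty$, locally uniformly in $\lambda$.

The function $\tilde\psi(x)=\overline{\psi(-x)}$ also solves (5), and it decays at $-\infty$. The Cauchy data of $\psi$ and $\tilde\psi$ at $0$ are $(1,m)$ and $(1,-\bar m)$.

An eigenfunction lies in $H^2$, so it and its derivative are bounded. Its Wronskians with $\psi$ and $\tilde\psi$ therefore vanish, and it is a multiple of both. Conversely, if $\psi=\tilde\psi$, then $\psi\in\mathcal D(A)$. Thus
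$$\lambda\text{ is an eigenvalue}\iff\psi=\tilde\psi\iff\operatorname{Re}m(\lambda)=0\iff\cos\theta(\lambda)=0.$$
By (10), $\theta$ eventually increases strictly to $+\infty$. Only finitely many eigenvalues lie below any bound. So there is a fixed integer $n_0$ such that
$$\theta(\lambda_n)=\pi\big(n+n_0-\tfrac12\big)\qquad\text{for all large }n.\tag{11}$$

### Step 3. The integral of $\psi^2$

Integrating $(\psi_\lambda'\psi_\nu-\psi_\lambda\psi_\nu')'=(\nu-\lambda)\psi_\lambda\psi_\nu$ over $[0,\infty)$ gives
$$m(\nu)-m(\lambda)=(\nu-\lambda)\int_0^\infty\psi_\lambda\psi_\nu .$$
By dominated convergence, $m'(\lambda)=\int_0^\infty\psi_\lambda^2$.

At $\lambda=\lambda_n$ we have $\psi(-x)=\overline{\psi(x)}$ and $\cos\theta=0$. Differentiating (9) therefore gives
$$\int_{\mathbb R}\psi^2=2\operatorname{Re}m'(\lambda_n)=\pm4\sqrt{\lambda_n}\;\theta'(\lambda_n)\,e^{-\operatorname{Re}G(\lambda_n)}\ne0.\tag{12}$$

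By integration by parts, the functional $\varphi\mapsto\int\varphi\psi$ vanishes on the range of $A-\lambda_n$. By (12), $\psi$ is not in that range. So there is no Jordan chain, and $\Pi_n$ has rank one. Its kernel is that range, whence $\Pi_n\varphi=\psi\int\varphi\psi\big/\int\psi^2$. Consequently
$$\|\Pi_n\|=\frac{\int_{\mathbb R}|\psi|^2}{\big|\int_{\mathbb R}\psi^2\big|}=\frac{\int_0^\infty|\psi|^2}{2\sqrt{\lambda_n}\,\theta'(\lambda_n)}\;e^{\operatorname{Re}G(\lambda_n)}.\tag{13}$$

### Step 4. The integral of $|\psi|^2$

Take $p=iq-\lambda$ on $[0,\infty)$, with $\arg p\in(\pi/2,\pi]$. Since $|p|\ge\max(x^3,\lambda)$, condition (H) holds with $\delta=1/8$. The solution given by Lemma 1 and its derivative grow at most polynomially, so its Wronskian with $\psi$ vanishes. Hence, uniformly for $x\ge0$,
$$|\psi(x)|^2=\big(1+O(\lambda^{-5/6})\big)\Big(1+\frac{q(x)^2}{\lambda^2}\Big)^{-1/4}e^{-Q(x)},$$
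where
$$Q(x)=2\int_0^x\operatorname{Re}p^{1/2}=\int_0^x\Big(2\sqrt{\lambda^2+q(t)^2}-2\lambda\Big)^{1/2}dt .$$

The last integrand is asymptotic to $q/\sqrt\lambda$ when $q/\lambda\to0$. So $Q(\lambda^{1/8}s)\to s^4/4$ for each fixed $s\ge0$. Moreover, $Q$ is nonnegative and convex, with $Q(0)=0$. For large $\lambda$ and all $s\ge1$, it follows that $Q(\lambda^{1/8}s)\ge sQ(\lambda^{1/8})\ge s/5$. Dominated convergence gives
$$\int_0^\infty|\psi|^2\sim\lambda^{1/8}\int_0^\infty e^{-s^4/4}\,ds.\tag{14}$$

### Step 5. Conclusion

By (10), (13) and (14), there is a constant $C>0$ such that
$$\|\Pi_n\|\sim C\lambda_n^{-5/24}\,e^{\operatorname{Re}G(\lambda_n)}.\tag{15}$$
Comparing the real and imaginary parts of (7) gives
$$\operatorname{Re}G(\lambda)=\frac{\theta(\lambda)}{\sqrt3}+\alpha K_1\lambda^{1/6}+o(1).\tag{16}$$
By (7) and (11),
$$\lambda_n^{5/6}=\frac{2\pi n}{\sqrt3K_0}\big(1+O(n^{-4/5})\big),\qquad\text{so}\qquad \lambda_n^{1/6}=\Big(\frac{2\pi n}{\sqrt3K_0}\Big)^{1/5}+o(1).$$
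Substituting these, (11) and (16) into (15), we obtain
$$\|\Pi_n\|\sim C_\alpha\, n^{-1/4}\exp\Big(\frac{\pi n}{\sqrt3}+\alpha c\,n^{1/5}\Big),\qquad c=K_1\Big(\frac{2\pi}{\sqrt3K_0}\Big)^{1/5}.$$
This proves (1).

For (2), it remains to evaluate $c$. Integration by parts reduces $K_0$ and $K_1$ to beta integrals:
$$K_0=\frac35\int_0^\infty\frac{dt}{\sqrt{1+t^3}}=\frac{\Gamma(1/3)\Gamma(1/6)}{5\sqrt\pi},$$
$$K_1=\frac12\int_0^\infty\Big(\frac1{\sqrt t}-\frac t{\sqrt{1+t^3}}\Big)dt=\frac32\int_0^\infty\frac{t\,dt}{(1+t^3)^{3/2}}=\frac{\Gamma(2/3)\Gamma(5/6)}{\sqrt\pi}.$$
The reflection formula gives $K_0K_1=4\pi/(5\sqrt3)$. Hence $c=(5/2)^{1/5}K_1^{6/5}$, as claimed. ∎

## 4. Negative α

The same proof removes Henry's restriction on the sign of $\alpha$.

**Corollary.** *Formulas (1) and (2) hold for every real $\alpha$, with the eigenvalues ordered by modulus.*

*Proof.* Shin [8] proved that for every real $\alpha$, all but finitely many eigenvalues are real and positive. This is all that (11) needs. The sign of $\alpha$ is otherwise used only in Step 4.

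For $\alpha<0$, carry out that step on $[x_0,\infty)$ with $x_0=|\alpha|^{1/2}$. There $q$ is nonnegative and increasing, and (H) holds uniformly for large $\lambda$. We obtain
$$\int_{x_0}^\infty|\psi|^2\sim|\psi(x_0)|^2\lambda^{1/8}\int_0^\infty e^{-s^4/4}ds,\qquad \psi'(x_0)\sim-i\sqrt\lambda\,\psi(x_0).$$
Since $q$ is bounded on $[0,x_0]$, variation of constants gives
$$\psi(x)=\psi(x_0)\big(e^{-i\sqrt\lambda(x-x_0)}+o(1)\big)$$
uniformly on that interval. As $\psi(0)=1$, it follows that $|\psi|\to1$ uniformly there. So (14) still holds. ∎
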